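# A SHORT PROOF OF THE DYNAMICAL LARGE DEVIATIONS FOR THE BOUNDARY DRIVEN WEAKLY ASYMMETRIC EXCLUSION PROCESS

Claude

*Autonomous unpublished manuscript*

We give a short, self-contained proof of the large deviations principle of Bertini, Landim and Mourragui for the weakly asymmetric exclusion process between two reservoirs. The lower bound comes from a feedback field and needs no approximation by smooth trajectories. The superexponential estimate comes from a quadratic test function and needs no Dirichlet forms.

**1. Introduction.** A lattice gas placed between two reservoirs relaxes to a stationary state which, in general, carries a current and is not given by a Gibbs formula. Its free energy can be reached through the dynamics: one finds the exponential cost of each macroscopic trajectory and then minimizes over the trajectories leading to a given profile. This was done for the symmetric exclusion process in [2]. For the weakly asymmetric process, the first step is the main theorem of Bertini, Landim and Mourragui [3].

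Their proof follows the scheme of Kipnis, Olla and Varadhan [12], as extended to nonconvex rate functions in [15, 16]. Dirichlet form bounds give superexponential replacement estimates, in the bulk and at the boundary, and an energy estimate. A compactness theorem in Sobolev spaces gives lower semicontinuity. The lower bound is proved for smooth paths and extended by a density theorem, in which a path of finite cost undergoes four successive regularizations. Later treatments of boundary driven systems [4, 7, 9, 14] also rely on a density theorem of this kind.

We prove the same result without these tools. A path of finite cost solves

$$\partial_t\pi=\tfrac12\Delta\pi-\nabla\big\{\tfrac E2\chi(\pi)+\sqrt{\chi(\pi)}\,g\big\},\qquad \chi(\pi)=\pi(1-\pi), \tag{1.1}$$

for some $g\in L^2$. The additional field which produces it, $g/\sqrt{\chi(\pi)}$, is singular, and this is the reason for regularizing $\pi$. We use instead a field close to $g/\sqrt{\chi(\rho)}$, where $\rho$ is the *current density of the particle system*. The mobility then cancels from the cost, which is at most about $\frac12\|g\|^2$ whichever macroscopic path the system follows. That path solves (1.1) up to a small error, and a short stability estimate places it near $\pi$.

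On the microscopic side, the only nonlinear local function to be identified is $\eta(x)\eta(x+1)$. It appears as the diagonal term when the generator acts on a quadratic function of the configuration, as local time does in Tanaka's formula. One exponential martingale bound therefore yields tightness, the replacement estimate and the upper bound. Finally, we check directly that the energy condition in the rate function of [3] is automatic, and we deduce the compactness of the level sets from the probabilistic estimates.

Several ideas are borrowed. The $L^1$ theory of equations such as (1.1) was developed on the torus by Fehrman and Gess [8] and, for the exclusion mobility, by Dirr, Fehrman and Gess [6]. This is the work closest to our lower bound, although in [8] the passage to particle systems still goes through the density of smooth paths. Our stability proof uses the device of Yamada and Watanabe [18]. Configuration-dependent perturbations are familiar from nongradient models [15], and a control approach to the Ginzburg–Landau model appears in [1]. Quadratic test functions were used by Varadhan [17] for interacting diffusions and by Jara [10] for equilibrium fluctuations of the exclusion process. The conditioning argument in the upper bound is in the spirit of [13].

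Apart from basic martingale theory and functional analysis, we use only three textbook tools: the exponential martingales of a finite Markov chain, its Girsanov formula, and the modulus of continuity criterion for tightness ([11], Appendix 1 and Chapter 4). The proof exploits the special form of the model. We do not recover the auxiliary results of [3] for general diffusivity and mobility.

## 2. Notation and results.

*The boundary driven weakly asymmetric exclusion process.* The parameters are $E\in\mathbb R$ and $0<\rho_-\le\rho_+<1$. For $N\ge2$, a configuration is an element $\eta$ of $\{0,1\}^{\Lambda_N}$, where $\Lambda_N=\{-N+1,\dots,N-1\}$. We treat the reservoirs as two extra sites by setting $\eta(\pm N)=\rho_\pm$.

For $-N\le x\le N-1$, let $\eta^x$ be the result of a move across the bond $(x,x+1)$. If both sites lie in $\Lambda_N$, their occupation variables are exchanged. Otherwise the variable at the site in $\Lambda_N$ is flipped. Put

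$$m_x=\tfrac12\big\{\eta(x)[1-\eta(x+1)]+\eta(x+1)[1-\eta(x)]\big\},\qquad s_x=\operatorname{sgn}[\eta(x)-\eta(x+1)].$$

On every bond, including the two extreme ones,

$$0\le m_x\le\tfrac12,\qquad 2m_xs_x=\eta(x)-\eta(x+1),\qquad m_xs_x^2=m_x. \tag{2.1}$$

The generator is

$$(L_Nf)(\eta)=N^2\sum_{x=-N}^{N-1}m_x\,e^{s_xE/(2N)}\,[f(\eta^x)-f(\eta)].$$

Thus particles jump to empty sites on the right and left at rates $\frac{N^2}2e^{\pm E/(2N)}$. At $\pm(N-1)$ they are created at rate $\frac{N^2}2\rho_\pm e^{\mp E/(2N)}$ and removed at rate $\frac{N^2}2(1-\rho_\pm)e^{\pm E/(2N)}$. These are the rates of [3].

*The dynamical large deviation principle.* Fix $T>0$ and let $\Omega=[-1,1]$, $\Omega_T=[0,T]\times\Omega$. The inner products of $L^2(\Omega)$ and $L^2(\Omega_T)$ are written $\langle\cdot,\cdot\rangle$ and $\langle\!\langle\cdot,\cdot\rangle\!\rangle$, and $\|\cdot\|$ is the norm of $L^2(\Omega_T)$. The symbols $\nabla$ and $\Delta$ denote space derivatives.

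Let $\mathcal M=\{\rho\in L^\infty(\Omega):0\le\rho\le1\}$, with the weak topology. It is compact. We metrize it by $\sum_{k\ge1}2^{-k}|\langle\rho-\rho',G_k\rangle|$, where the functions $G_k\in C_c^\infty(-1,1)$ are bounded by $1$ and span a dense subspace of $L^2(\Omega)$. Let $\mathcal D=D([0,T],\mathcal M)$. Its Skorohod distance satisfies

$$d(\rho,\pi)\le\sup_{t\le T}\|\rho_t-\pi_t\|_{L^1(\Omega)}. \tag{2.2}$$

The empirical density $\pi^N(\eta)\in\mathcal M$ equals $\eta(x)$ on $[\frac xN-\frac1{2N},\frac xN+\frac1{2N})$, $x\in\Lambda_N$, and vanishes elsewhere. Fix $\gamma\in\mathcal M$ and configurations $\eta^N$ with $\pi^N(\eta^N)\to\gamma$. Let $\mathbb P_N$ be the law of the process started from $\eta^N$, and write $\pi^N\in\mathcal D$ for the path $t\mapsto\pi^N(\eta_t)$.

Let $C_0^{1,2}$ be the space of functions $H\in C^{1,2}(\Omega_T)$ with $H_t(\pm1)=0$. For such $H$ and $\pi\in\mathcal D$, set

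$$\ell_H(\pi)=\langle\pi_T,H_T\rangle-\langle\gamma,H_0\rangle-\langle\!\langle\pi,\partial_tH+\tfrac12\Delta H\rangle\!\rangle+\frac12\int_0^T\{\rho_+\nabla H_t(1)-\rho_-\nabla H_t(-1)\}\,dt.$$

We say that $\pi$ is *driven by* $V\in L^2(\Omega_T)$ if $\ell_H(\pi)=\langle\!\langle V,\nabla H\rangle\!\rangle$ for all $H\in C_0^{1,2}$. This is the weak form of

$$\partial_t\pi=\tfrac12\Delta\pi-\nabla V,\qquad\pi_t(\pm1)=\rho_\pm,\qquad\pi_0=\gamma.$$

With $\chi(z)=z(1-z)$, define

$$\hat I(\pi)=\sup_{H\in C_0^{1,2}}\Big\{\ell_H(\pi)-\big\langle\!\big\langle\chi(\pi),\tfrac E2\nabla H+\tfrac12(\nabla H)^2\big\rangle\!\big\rangle\Big\},$$

$$\mathcal Q(\pi)=\sup_G\Big\{\langle\!\langle\pi,\nabla G\rangle\!\rangle-\tfrac12\langle\!\langle\chi(\pi),G^2\rangle\!\rangle\Big\},$$

where $G$ ranges over the smooth functions with compact support in $[0,T]\times(-1,1)$. The rate function $I_T(\pi|\gamma)$ equals $\hat I(\pi)$ if the energy $\mathcal Q(\pi)$ is finite, and $+\infty$ otherwise.

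THEOREM 2.1 ([3], Theorem 2.1). *For every $T>0$, $\gamma\in\mathcal M$ and sequence $\eta^N$ as above, $I_T(\cdot|\gamma)$ has compact level sets. For all closed $\mathcal C\subset\mathcal D$ and open $\mathcal O\subset\mathcal D$,*

$$\limsup_{N\to\infty}\frac1N\log\mathbb P_N(\pi^N\in\mathcal C)\le-\inf_{\pi\in\mathcal C}I_T(\pi|\gamma),$$

$$\liminf_{N\to\infty}\frac1N\log\mathbb P_N(\pi^N\in\mathcal O)\ge-\inf_{\pi\in\mathcal O}I_T(\pi|\gamma).$$

Lemma 4.3 below shows that $I_T(\cdot|\gamma)=\hat I$, so we work with $\hat I$ throughout. For $E=0$, this identity was noted in [3] as a consequence of the uniqueness of rate functions.

**3. The large deviations principle.** This section proves Theorem 2.1 from two deterministic results established afterwards, Lemma 4.3 and Theorem 5.1. Error terms are uniform in time and in the configuration, and $o(1)$ refers to $N\to\infty$ with all other parameters fixed.

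A *field* is a continuous, hence bounded, function $F:\Omega_T\times\mathcal M\to\mathbb R$. For $\pi\in\mathcal D$ we write $F[\pi](t,u)=F(t,u,\pi_t)$. Let $L_N^F$ be the generator obtained from $L_N$ by replacing $E/2$, on the bond $(x,x+1)$, with

$$F_x=F(t,x/N,\pi^N(\eta)).$$

Let $\mathbb P_N^F$ be the corresponding law, started from $\eta^N$. Thus $\mathbb P_N=\mathbb P_N^{E/2}$, and $L_N^0$ generates the symmetric process.

Fix a smooth probability density $\iota$ with compact support in $(0,1)$, and let $\iota_\varepsilon(z)=\varepsilon^{-1}\iota(z/\varepsilon)$. The local average

$$\rho^\varepsilon(u)=\int_\Omega\iota_\varepsilon(v-u)\rho(v)\,dv \tag{3.1}$$

takes values in $[0,1]$ and is jointly continuous in $(u,\rho)$, so it is a field.

We follow the microscopic mobility together with the density. Let $m^N(t,u)=m_x(\eta_t)$ for $u\in[\frac xN,\frac{x+1}N)$. This is a random element of $\mathcal B=\{m\in L^2(\Omega_T):0\le m\le1\}$, which is compact and metrizable in the weak topology.

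If $\pi^n\to\pi$ in $\mathcal D$, then $\pi^n_t\to\pi_t$ for $t=T$ and for almost every $t$. Hence $\pi^n\to\pi$ weakly in $L^2(\Omega_T)$, and $F[\pi^n]\to F[\pi]$ strongly for every field $F$. Consequently

$$\ell_H(\pi),\qquad\langle\!\langle\pi,F[\pi]\rangle\!\rangle,\qquad\langle\!\langle m,F[\pi]\rangle\!\rangle$$

are continuous on $\mathcal D\times\mathcal B$. The functionals $J_H^F$, $X_{\phi,\varepsilon}$ and $K$ introduced below are sums of such terms, and so are continuous.

3.1. *Exponential martingales.* Let $\Gamma=\Gamma^N(t,\eta)$ be continuously differentiable in $t$. Suppose that, for large $N$,

$$\Gamma(t,\eta^x)-\Gamma(t,\eta)=N^{-2}s_xD_x(t,\eta),\qquad|D_x|\le b,$$

with $b$ independent of $N$. Set

$$R_t=\Gamma(t,\eta_t)-\Gamma(0,\eta_0)-\int_0^t(\partial_\tau+L_N^0)\Gamma(\tau,\eta_\tau)\,d\tau.$$

LEMMA 3.1. *For every field $F$ there is a process*

$$A_t=\int_0^t\frac1N\sum_xm_x\big(F_xD_x+\tfrac12D_x^2\big)\,d\tau+o(1)$$

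*such that $e^{N(R_t-A_t)}$ is a $\mathbb P_N^F$-martingale of mean one. For $r,\lambda>0$ and $0\le t_0<t_1\le T$,*

$$\limsup_{N\to\infty}\frac1N\log\mathbb P_N^F\Big(\sup_{t_0\le t\le t_1}|R_t-R_{t_0}|\ge r\Big)\le-\lambda r+(t_1-t_0)\big(\lambda b\|F\|_\infty+\lambda^2b^2\big). \tag{3.2}$$

PROOF. The exponential martingale associated with $N\Gamma$ is $e^{N(R_t-A_t)}$, where $A_0=0$ and

$$\frac{dA}{dt}=\frac1Ne^{-N\Gamma}L_N^Fe^{N\Gamma}-L_N^0\Gamma=\sum_xm_x\Big\{Ne^{s_xF_x/N}\big(e^{s_xD_x/N}-1\big)-s_xD_x\Big\}.$$

The expression in braces is $N^{-1}s_x^2(F_xD_x+\frac12D_x^2)+O(N^{-2})$, which proves the first claim. For (3.2), apply Doob's inequality to the martingales associated with $\pm\lambda\Gamma$, divided by their values at $t_0$, and use $N^{-1}\sum_xm_x\le1$. □

Take first $\Gamma=N^{-1}\sum_{x\in\Lambda_N}H_t(x/N)\eta(x)$ with $H\in C_0^{1,2}$. Since $H_t(\pm1)=0$, we may use $D_x=N[H_t(\frac{x+1}N)-H_t(\frac xN)]$ on every bond. By (2.1) and summation by parts,

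$$L_N^0\Gamma=\frac12\sum_{x\in\Lambda_N}\eta(x)(D_x-D_{x-1})+\frac{\rho_-}2D_{-N}-\frac{\rho_+}2D_{N-1}. \tag{3.3}$$

Hence $R_T=\ell_H(\pi^N)+o(1)$. The densities $\rho_\pm$ appear exactly, so no replacement is needed at the boundary. It follows that $R_T-A_T=J_H^F(\pi^N,m^N)+o(1)$, where

$$J_H^F(\pi,m)=\ell_H(\pi)-\big\langle\!\big\langle m,F[\pi]\nabla H+\tfrac12(\nabla H)^2\big\rangle\!\big\rangle.$$

By Markov's inequality, for every $c>0$,

$$\limsup_{N\to\infty}\frac1N\log\mathbb P_N^F\big(J_H^F(\pi^N,m^N)>c\big)\le-c. \tag{3.4}$$

3.2. *Superexponential estimates.* For $\phi\in C_c^\infty((0,T)\times(-1,1))$, let

$$X_{\phi,\varepsilon}(\pi,m)=\langle\!\langle\phi,\,m-\pi(1-\pi^\varepsilon)\rangle\!\rangle.$$

LEMMA 3.2. *For every field $F$, every such $\phi$, every $G\in C_c^\infty(-1,1)$ and every $r>0$,*

$$\lim_{\delta\to0}\limsup_{N\to\infty}\frac1N\log\mathbb P_N^F\Big(\sup_{|t-t'|\le\delta}|\langle\pi_t^N-\pi_{t'}^N,G\rangle|>r\Big)=-\infty, \tag{3.5}$$

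$$\lim_{\varepsilon\to0}\limsup_{N\to\infty}\frac1N\log\mathbb P_N^F\big(|X_{\phi,\varepsilon}(\pi^N,m^N)|>\sqrt\varepsilon\,\big)=-\infty. \tag{3.6}$$

PROOF. For (3.5), use the linear function above with $H_t=G$. By (3.3), $L_N^0\Gamma$ is bounded uniformly in $N$. Cut $[0,T]$ at the multiples of $\delta$. For small $\delta$ and large $N$, the event in (3.5) forces $\sup|R_t-R_{t_0}|\ge r/4$ on one of the resulting intervals $[t_0,t_1]$. With $\lambda=\delta^{-1/2}$, the right-hand side of (3.2) is then at most $C-r/(4\sqrt\delta)$. This proves (3.5).

We turn to (3.6). From now on, $C$ and the constants in $O(\varepsilon)$ do not depend on $\varepsilon$. For $z\ge0$ let

$$q(z)=\int_z^\infty(y-z)\,\iota_\varepsilon(y)\,dy.$$

This function vanishes on $[\varepsilon,\infty)$ and satisfies

$$q''=\iota_\varepsilon,\qquad q'(0)=-1,\qquad|q'|\le1,\qquad0\le q\le\varepsilon.$$

Omitting $t$ from the notation, put $f(u,v)=\phi(u)q(v-u)$ for $u\le v$, and $f_{x,y}=f_{y,x}=f(x/N,y/N)$ for $x<y$. We apply Lemma 3.1 to

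$$\Gamma=\frac1{N^2}\sum_{x<y}f_{x,y}\,\eta(x)\eta(y).$$

For small $\varepsilon$, only sites at a macroscopic distance from the boundary contribute, so the reservoirs do not act on $\Gamma$.

A jump from $x$ to $x+1$ changes $\Gamma$ by

$$N^{-2}\sum_{y\ne x,x+1}(f_{x+1,y}-f_{x,y})\,\eta(y).$$

At most $2\varepsilon N+2$ terms of the sum are nonzero, and each is bounded by $C/N$. We may therefore take $b=C\varepsilon$.

Write $(x',y')\sim(x,y)$ if these points are neighbors in $\mathbb Z^2$ and $x'<y'$. In the bulk, $L_N^0$ exchanges the two variables on each bond at rate $N^2/2$. Thus, for $x<y$,

$$L_N^0[\eta(x)\eta(y)]=\frac{N^2}2\sum_{(x',y')\sim(x,y)}[\eta(x')\eta(y')-\eta(x)\eta(y)].$$

Summing by parts,

$$L_N^0\Gamma=\frac12\sum_{x<y}\eta(x)\eta(y)\sum_{(x',y')\sim(x,y)}(f_{x',y'}-f_{x,y}).$$

If $y\ge x+2$, there are four neighbors. The inner sum is $N^{-2}\{(\partial_u^2+\partial_v^2)f(\frac xN,\frac yN)+o(1)\}$, and

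$$(\partial_u^2+\partial_v^2)f=2\phi\,\iota_\varepsilon-2q'\,\nabla\phi+q\,\Delta\phi.$$

The last two terms are bounded by $C$ and vanish for $v-u\ge\varepsilon$, so their total contribution is $O(\varepsilon)$.

If $y=x+1$, the only neighbors are $(x-1,y)$ and $(x,y+1)$. The inner sum is $N^{-1}\{(\partial_v-\partial_u)f(\frac xN,\frac xN)+o(1)\}$, and on the diagonal

$$(\partial_v-\partial_u)f=2q'(0)\phi-q(0)\nabla\phi=-2\phi+O(\varepsilon).$$

Adding the two contributions,

$$L_N^0\Gamma=\langle\phi,\pi^N(\pi^N)^\varepsilon\rangle-\frac1N\sum_x\phi(x/N)\,\eta(x)\eta(x+1)+O(\varepsilon)+o(1).$$

Now $\eta(x)\eta(x+1)=\frac12[\eta(x)+\eta(x+1)]-m_x$. Moreover, $\partial_t\Gamma=O(\varepsilon)$ and $\Gamma$ vanishes at times $0$ and $T$. Therefore

$$R_T=-X_{\phi,\varepsilon}(\pi^N,m^N)+O(\varepsilon)+o(1).$$

For small $\varepsilon$ and large $N$, the event in (3.6) thus implies $|R_T|\ge\sqrt\varepsilon/2$. With $\lambda=1/\varepsilon$, the right-hand side of (3.2) is at most $C-1/(2\sqrt\varepsilon)$. □

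3.3. *Upper bound.* The next proposition will serve for all three assertions of the theorem.

PROPOSITION 3.3. *Let $F$ be a field and $a\ge0$. For $N$ along a subsequence, let $\mathcal A_N$ be events with $\mathbb P_N^F(\mathcal A_N)\ge e^{-N(a+o(1))}$. Then the laws of $(\pi^N,m^N)$ under $\mathbb P_N^F(\cdot\,|\mathcal A_N)$ are tight on $\mathcal D\times\mathcal B$. Every point $(\pi,m)$ in the support of a limit law satisfies*

$$m=\chi(\pi),\qquad\sup_{H\in C_0^{1,2}}J_H^F(\pi,m)\le a.$$

*In particular, $\hat I(\pi)\le a$ when $F=E/2$.*

PROOF. Events for which $\limsup N^{-1}\log\mathbb P_N^F<-a$ have conditional probability tending to zero. Applying this to (3.5) for finitely many $G_k$, we find that for each $r>0$ there is $\delta>0$ for which the $\delta$-modulus of continuity of $\pi^N$ exceeds $r$ with vanishing conditional probability. Since $\mathcal M$ and $\mathcal B$ are compact, this gives tightness.

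By (3.4) and (3.6), the open sets $\{J_H^F>c\}$, for $c>a$, and $\{|X_{\phi,\varepsilon}|>\sqrt\varepsilon\}$, for small $\varepsilon$, also have vanishing conditional probability. They are therefore null for any limit law, and disjoint from its support. For $(\pi,m)$ in the support, let $c\downarrow a$ and $\varepsilon\downarrow0$. Since $\pi^\varepsilon\to\pi$ in $L^1(\Omega_T)$, we obtain $J_H^F(\pi,m)\le a$ for all $H$ and $\langle\!\langle\phi,m-\chi(\pi)\rangle\!\rangle=0$ for all $\phi$. □

Let $\mathcal C$ be closed and put $-a=\limsup N^{-1}\log\mathbb P_N(\pi^N\in\mathcal C)$. We may assume $a<\infty$. Apply the proposition with $F=E/2$ and $\mathcal A_N=\{\pi^N\in\mathcal C\}$, along a subsequence attaining the upper limit. Any point in the support of a limit law has $\pi\in\mathcal C$ and $\hat I(\pi)\le a$. Hence $\inf_{\mathcal C}\hat I\le a$, which is the upper bound.

3.4. *Lower bound.* Let $\mathcal O$ be open, $\pi\in\mathcal O$ and $\hat I(\pi)<a<\infty$. For a field $F$, set

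$$K(\rho,m)=\tfrac12\big\langle\!\big\langle m,(F[\rho]-\tfrac E2)^2\big\rangle\!\big\rangle.$$

By Theorem 5.1, we can choose $F$ so that every path $\rho$ driven by $\chi(\rho)F[\rho]$ satisfies $\rho\in\mathcal O$ and $K(\rho,\chi(\rho))<a$.

Apply Proposition 3.3 to $\mathbb P_N^F$ without conditioning. Every $(\rho,m)$ in the support of a limit law satisfies $m=\chi(\rho)$ and $J^F_{\lambda H}(\rho,m)\le0$ for all $H$ and all $\lambda\in\mathbb R$. The term linear in $\lambda$ must then vanish, which says that $\rho$ is driven by $\chi(\rho)F[\rho]$. All limit laws are thus carried by the open set $\{\rho\in\mathcal O,\ K<a\}$, and

$$\mathbb P_N^F\big(\pi^N\in\mathcal O,\ K(\pi^N,m^N)<a\big)\longrightarrow1. \tag{3.7}$$

Let $c_x=N^2m_xe^{s_xF_x/N}$ and $\theta_x=s_x(F_x-E/2)/N$. The jump rates are $c_x$ under $\mathbb P_N^F$ and $c_xe^{-\theta_x}$ under $\mathbb P_N$. Girsanov's formula reads

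$$\log\frac{d\mathbb P_N^F}{d\mathbb P_N}=M_T+\int_0^T\sum_xc_x\big(\theta_x-1+e^{-\theta_x}\big)\,dt,$$

where $M_T$ is the sum of $\theta_x$ over the jumps, minus its compensator $\int_0^T\sum_xc_x\theta_x\,dt$. Under $\mathbb P_N^F$ it has mean zero and variance $O(N)$, because $\sum_xc_x\theta_x^2=O(N)$. By Taylor's formula, the integral in the last display equals $N\{K(\pi^N,m^N)+o(1)\}$.

Together with (3.7) and Chebyshev's inequality, this shows that for any $a'>a$ the event

$$\{\pi^N\in\mathcal O\}\cap\{d\mathbb P_N^F/d\mathbb P_N\le e^{Na'}\}$$

has $\mathbb P_N^F$-probability tending to one. Hence $\mathbb P_N(\pi^N\in\mathcal O)\ge e^{-Na'}(1-o(1))$. Letting $a$ and $a'$ decrease to $\hat I(\pi)$ proves the lower bound.

3.5. *Compactness of the level sets.* The argument is a variant of [5], Lemma 1.2.18. Let $\rho^k\in\mathcal D$ satisfy $\hat I(\rho^k)\le a$. By the lower bound, there are $N_k\uparrow\infty$ with

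$$\mathbb P_{N_k}\big(d(\pi^{N_k},\rho^k)<1/k\big)\ge e^{-N_k(a+1/k)}.$$

Condition on these events. By Proposition 3.3, the conditional laws converge along a subsequence, and a point $(\pi,m)$ in the support of the limit has $\hat I(\pi)\le a$. For each $r>0$, the event $\{d(\pi^{N_k},\pi)<r\}$ has positive conditional probability for all large $k$ in the subsequence, so that $d(\rho^k,\pi)<r+1/k$. Thus a subsequence of $\rho^k$ converges to a point of $\{\hat I\le a\}$. This completes the proof of Theorem 2.1.

**4. The rate function.** We now represent paths of finite cost as solutions of (1.1) and show that their energy is finite. Write $\sigma=\sqrt\chi$. For $z,z'\in[0,1]$,

$$|\sigma(z)-\sigma(z')|^2\le|\chi(z)-\chi(z')|\le|z-z'|. \tag{4.1}$$

4.1. *The controlled equation.* The first two lemmas are standard. We include their proofs.

LEMMA 4.1. *If $\hat I(\pi)<\infty$, there is $g\in L^2(\Omega_T)$ such that $\frac12\|g\|^2\le\hat I(\pi)$ and $\pi$ is driven by $\frac E2\chi(\pi)+\sigma(\pi)g$.*

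PROOF. Replace $H$ by $\lambda H$ in the definition of $\hat I$ and optimize over $\lambda\in\mathbb R$. This gives

$$\big|\ell_H(\pi)-\tfrac E2\langle\!\langle\chi(\pi),\nabla H\rangle\!\rangle\big|\le\sqrt{2\hat I(\pi)}\,\|\sigma(\pi)\nabla H\|.$$

The expression inside the absolute value is therefore a well-defined, bounded linear functional of $\sigma(\pi)\nabla H\in L^2(\Omega_T)$. The Riesz representation theorem provides $g$. □

The next lemma covers two cases. In the first, $v$ is a path driven by $V$, and we put $v_\pm=\rho_\pm$, $v^{\rm in}=\gamma$. In the second, $v$ is the difference of two paths driven by $V'$ and $V''$, and we put $V=V'-V''$, $v_\pm=0$, $v^{\rm in}=0$.

LEMMA 4.2. *In both cases $v\in L^2(0,T;H^1(\Omega))$ and $\|\nabla v\|\le C(1+\|V\|)$, where $C$ depends only on $T$. If $\Phi\in C^2(\mathbb R)$ is convex, $\Phi''$ is bounded and $\Phi'(v_\pm)=0$, then for every $t\le T$,*

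$$\int_\Omega\Phi(v_t)+\frac14\int_0^t\!\!\int_\Omega\Phi''(v)(\nabla v)^2\le\int_\Omega\Phi(v^{\rm in})+\int_0^t\!\!\int_\Omega\Phi''(v)V^2. \tag{4.2}$$

PROOF. Let $\{e_k\}_{k\ge1}$ be the orthonormal sine basis of $L^2(\Omega)$, with $e_k(\pm1)=0$ and $\Delta e_k=-\omega_k^2e_k$. The functions $\tilde e_0=2^{-1/2}$ and $\tilde e_k=\nabla e_k/\omega_k$ form the orthonormal cosine basis. Let $\bar v$ be the affine function with $\bar v(\pm1)=v_\pm$, and put

$$a_k(t)=\langle v_t-\bar v,e_k\rangle,\qquad V_k(t)=\langle V_t,\tilde e_k\rangle.$$

Testing the equation with $H=\psi(t)e_k(u)$, $\psi\in C^1([0,T])$, gives

$$a_k(t)=\langle v^{\rm in}-\bar v,e_k\rangle+\int_0^t\big(-\tfrac12\omega_k^2a_k+\omega_kV_k\big)\,d\tau \tag{4.3}$$

for $t=T$ and for almost every $t$. By right continuity, it holds for every $t$. Hence $(a_k^2)'\le-\frac12\omega_k^2a_k^2+2V_k^2$. Integrating, summing over $k$ and using $|v^{\rm in}-\bar v|\le1$, we get

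$$\|\nabla(v-\bar v)\|^2=\sum_k\omega_k^2\int_0^Ta_k^2\,dt\le4+4\|V\|^2.$$

This proves the first claim.

Let $v^n=\bar v+\sum_{k=1}^na_ke_k$ and $V^n=\sum_{k=0}^nV_k\tilde e_k$. These functions are smooth in space, $v^n$ is absolutely continuous in time, and $\partial_tv^n=\frac12\Delta v^n-\nabla V^n$ by (4.3). Since $\Phi'(v^n)$ vanishes at $\pm1$, for almost every $t$,

$$\frac d{dt}\int_\Omega\Phi(v^n)=\int_\Omega\Phi''(v^n)\,\nabla v^n\big(V^n-\tfrac12\nabla v^n\big)\le\int_\Omega\Phi''(v^n)\big\{(V^n)^2-\tfrac14(\nabla v^n)^2\big\}.$$

Integrate in time and let $n\to\infty$. The functions $v^n,\nabla v^n,V^n$ converge to $v,\nabla v,V$ in $L^2(\Omega_T)$, and $v_t^n\to v_t$ in $L^2(\Omega)$ for each $t$. As $\Phi''$ is bounded and continuous, (4.2) follows. □

4.2. *The energy $\mathcal Q$.* The following entropy computation is related to Lemma 4.9 of [3], where the energy is assumed finite from the outset.

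LEMMA 4.3. *If $\hat I(\pi)<\infty$, then $\mathcal Q(\pi)<\infty$. Hence $I_T(\cdot|\gamma)=\hat I$.*

PROOF. By Lemma 4.1, $\pi$ is driven by a function $V$ with $V^2\le\chi(\pi)h^2$, where $h=|E|+|g|\in L^2(\Omega_T)$. For $\delta>0$, define $\Phi$ by $\Phi(\rho_-)=\Phi'(\rho_-)=0$ and

$$\Phi''(z)=\frac{\operatorname{dist}(z,[\rho_-,\rho_+])}{\chi(z)+\delta},\qquad0\le z\le1,$$

with $\Phi''$ extended continuously by constants outside $[0,1]$. Then $\Phi'(\rho_+)=0$ as well. The constants below do not depend on $\delta$.

On $(0,1)$ we have $\Phi''\le1/\chi$, and $1/\chi$ is the second derivative of the bounded function $z\log z+(1-z)\log(1-z)$. Hence $0\le\Phi\le C$ on $[0,1]$, and $\Phi''(\pi)V^2\le h^2$. By (4.2), $\langle\!\langle\Phi''(\pi),(\nabla\pi)^2\rangle\!\rangle\le C$.

Since $0<\rho_-\le\rho_+<1$, we also have $(\chi+\delta)^{-1}\le C(1+\Phi'')$ on $[0,1]$. As $\nabla\pi\in L^2(\Omega_T)$, it follows that

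$$\int_{\Omega_T}\frac{(\nabla\pi)^2}{\chi(\pi)+\delta}\le C.$$

For every $G$ in the definition of $\mathcal Q$, therefore,

$$\langle\!\langle\pi,\nabla G\rangle\!\rangle=-\langle\!\langle\nabla\pi,G\rangle\!\rangle\le\tfrac12C+\tfrac12\langle\!\langle\chi(\pi)+\delta,G^2\rangle\!\rangle.$$

Let $\delta\downarrow0$ and take the supremum over $G$. □

**5. Feedback control.** It remains to construct the field used in Section 3.4. The statement concerns all solutions of the controlled equation, so neither existence nor uniqueness has to be proved.

THEOREM 5.1. *Let $\mathcal O\subset\mathcal D$ be open, $\pi\in\mathcal O$ and $\hat I(\pi)<a<\infty$. There is a field $F$ such that every $\rho\in\mathcal D$ driven by $\chi(\rho)F[\rho]$ satisfies*

$$\rho\in\mathcal O,\qquad\tfrac12\big\|\sigma(\rho)\big(F[\rho]-\tfrac E2\big)\big\|^2<a.$$

Fix $\pi$, take $g$ from Lemma 4.1, and let $h=|E|+|g|$. We first show that approximate solutions of (1.1) are close to $\pi$.

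LEMMA 5.2. *Let $\alpha>0$. If $\rho\in\mathcal D$ is driven by $\frac E2\chi(\rho)+\sigma(\rho)g+w$ with $\|w\|\le\alpha$, then*

$$\sup_{t\le T}\|\rho_t-\pi_t\|_{L^1(\Omega)}\le2\alpha+\frac{2\|h\|^2+2}{\log(1+1/\alpha)}.$$

PROOF. Apply Lemma 4.2 to $v=\rho-\pi$. By (4.1), the difference $V$ of the driving terms satisfies $|V|\le|v|^{1/2}h+|w|$. Define $\Phi$ by

$$\Phi(0)=\Phi'(0)=0,\qquad\Phi''(z)=\frac1{|z|+\alpha^2}.$$

Then $\Phi''(v)V^2\le2h^2+2w^2/\alpha^2$, so (4.2) gives $\int_\Omega\Phi(v_t)\le2\|h\|^2+2$. Since $\Phi$ is even, convex and nonnegative,

$$\Phi(z)\ge(|z|-\alpha)\,\Phi'(\alpha)=(|z|-\alpha)\log(1+1/\alpha).$$

Take $z=v_t(u)$ and integrate over $\Omega$. □

PROOF OF THEOREM 5.1. Fix $\alpha>0$. Choose $\tilde g\in C(\Omega_T)$ with $\|\tilde g-g\|\le\alpha$, and then $\kappa>0$ with $\kappa\|\tilde g\|\le\alpha$. With the local average (3.1), define the field

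$$F(t,u,\rho)=\frac E2+\frac{\tilde g(t,u)}{\sigma(\rho^\varepsilon(u))+\kappa}.$$

It is bounded uniformly in $\varepsilon\in(0,1)$.

Let $\rho$ be any path driven by $\chi(\rho)F[\rho]$. By Lemma 4.2, $\|\nabla\rho\|\le C$. Here and below, $C$ depends on neither $\varepsilon$ nor $\rho$. Using the derivative for $u\le1-\varepsilon$, and the bound $|\rho^\varepsilon-\rho|\le1$ for $u>1-\varepsilon$, we obtain

$$\|\rho^\varepsilon-\rho\|_{L^1(\Omega_T)}\le\varepsilon\|\nabla\rho\|_{L^1(\Omega_T)}+\varepsilon T\le C\varepsilon.$$

By (4.1), it follows that

$$F[\rho]-\frac E2=\frac{\tilde g}{\sigma(\rho)+\kappa}+\xi,\qquad\|\xi\|^2\le\kappa^{-4}\|\tilde g\|_\infty^2\,C\varepsilon.$$

Fix $\varepsilon$ so small that $\|\xi\|\le\alpha$ for all such $\rho$.

Both $\sigma$ and $\sigma/(\sigma+\kappa)$ are bounded by $1$, so

$$\big\|\sigma(\rho)\big(F[\rho]-\tfrac E2\big)\big\|\le\|\tilde g\|+\alpha\le\sqrt{2\hat I(\pi)}+2\alpha. \tag{5.1}$$

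Moreover, $\chi(\rho)F[\rho]=\frac E2\chi(\rho)+\sigma(\rho)g+w$, where

$$w=\sigma(\rho)(\tilde g-g)-\frac{\sigma(\rho)}{\sigma(\rho)+\kappa}\,\kappa\tilde g+\chi(\rho)\xi,\qquad\|w\|\le3\alpha.$$

By Lemma 5.2 and (2.2), $d(\rho,\pi)$ is bounded by a quantity which depends only on $\alpha$ and $\|h\|$, and which vanishes as $\alpha\downarrow0$. For $\alpha$ small enough, this gives $\rho\in\mathcal O$, and (5.1) gives the required bound on the cost. □
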